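# SUPERCURRENT DECAY BY VORTEX NUCLEATION IN A PERIODIC PINNING POTENTIAL: A NON-PERTURBATIVE APPROACH

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the tunnelling exponent for the quantum nucleation of vortex-antivortex pairs in a current-carrying film with Ohmic friction and a cosine pinning potential of arbitrary strength. For every value of the friction, we prove that the pinning contributes a local function of the velocity along the nucleation loop. The error is of order $J^{-1/2}$, up to logarithms, at small current density $J$. For an overdamped vortex with more than twice the critical friction, we obtain the exponent in closed form through the whole crossover from weak to strong pinning. At weak current it contains a term $J^{-1}\ln(1/J)$, with an explicit coefficient and an explicit scale in the logarithm. This replaces the renormalization group formula of Iengo and Jug, whose oscillations of order $J^{-3/2}$ in the exponent do not occur.

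## 1. Introduction

Vortex tunnelling allows a supercurrent in a thin film to decay at zero temperature [1]. One channel is the creation of vortex-antivortex pairs by the Magnus force. Iengo and Jug [2] treated it as a Schwinger process with Caldeira-Leggett friction $\eta$ [4]. They found a rate $\Gamma_0\propto\exp(-\eta\mathcal E_0^2/4\pi J^2)$, where $J$ is the number current density and $\mathcal E_0$ the vortex rest energy.

They then added a pinning potential $V(q)=V_0(1-\cos kq)$ of period $d=2\pi/k$ [3]. A damped particle in such a potential has a localization transition at $\alpha=1$, where $\alpha=\eta/\eta_c=\eta d^2/2\pi$ [5]. Combining a renormalization group (RG) argument with a variational one, they obtained $\Gamma=\Gamma_0K(J)$ with

$$K(J)\propto I_0\!\left(\frac{V_{0R}\,\eta}{4\pi J^2}\,J_0(2k\ell_N)\right).\tag{1}$$

Here $\ell_N\propto1/J$ is a nucleation length. The renormalized amplitude $V_{0R}$ stays finite as $J\to0$ in the confined phase $\alpha>1$, so $\ln K$ oscillates there with amplitude $J^{-3/2}$. We know of no later calculation of this rate with controlled errors.

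We study the same path integral and write $\Gamma\sim e^{-S}$. For all $\alpha$, $V_0$ and vortex masses $m>0$, we reduce $S$ to the energy of a vortex dragged at constant velocity, Eq. (24). For $\alpha>2$ and $m\to0$ this gives a closed formula, Eq. (25), whose weak-current form is

$$S=\frac{\eta\,\mathcal E_R^2}{4\pi J^2}+\frac{2\sqrt2\,(\alpha-1)}{\pi}\,\frac{\mathcal E_R}{d\,J}\,\ln\frac{J_p}{J}+O\!\left(J^{-1/2}\ln^4\frac1J\right).\tag{2}$$

The constants $\mathcal E_R$ and $J_p$ are given in Eq. (26). The film parameters proposed in [3], $\eta=10^{-2}\,$Å$^{-2}$ and $d=50\,$Å, correspond to $\alpha\approx4$.

The constant-velocity problem is the boundary sine-Gordon model at imaginary voltage. Its Jack polynomial series and ground-state energy are due to Fendley, Lesage and Saleur [6], and its zero-temperature limit is known in several forms from transport theory [7]. That solution does not apply directly to nucleation, because the velocity varies along the loop and the current couples to every harmonic. The new step is to overcome both obstacles with error bounds. The tools are Gaussian shifts of Mermin-Wagner type [8] and Dirichlet decoupling [9].

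As usual in nucleation theory [10], $S$ is defined as the saddle value of an effective action for two collective coordinates, the loop size and the proper time. All other degrees of freedom are integrated out with rigorous estimates. We do not calculate the prefactor of $e^{-S}$.

## 2. Local approach to dissipative motion in a periodic potential

We first leave out the current and drag the vortex along a prescribed path $h(t)$. Put $\phi=kq$, $g=1/\alpha$ and $\Omega=\eta/m$. On a circle of length $\tau$, with $\phi=\sum_n\phi_ne^{i\omega_nt}$ and $\omega_n=2\pi n/\tau$, the free action is

$$\tfrac12\|\phi\|^2=\tfrac12(\phi,Q\phi)=\sum_{n\ge1}a_n|\phi_n|^2,\qquad Q=\frac{\alpha}{2\pi}\Big(\sqrt{-\partial_t^2}-\frac{\partial_t^2}{\Omega}\Big),\qquad a_n=\alpha n\Big(1+\frac{\omega_n}{\Omega}\Big).\tag{3}$$

Taking $\phi_0$ uniform on $[0,2\pi)$, define the normalized average

$$Z(h)=\mathbb E\exp\Big\{V_0\int dt\,\cos\big(\phi(t)+h(t)\big)\Big\}.\tag{4}$$

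Expansion in $V_0$ gives a Coulomb gas with positive weights, in which $h$ enters only through phases. Hence $Z(h)\le Z(0)$.

We write $Z_I(h)$ for the analogue of (4) on an interval $I$, with Dirichlet conditions for $\partial_t^2$ in $Q$. All intervals have length at most $\tau$, and $\Lambda=\ln(3+\Omega\tau)$. Until Eq. (11) we use units with $\Omega=1$. The letter $c$ denotes constants depending only on $\alpha$ and on an upper bound for $V_0/\Omega$.

**Shifts of the path.** If $\|r\|<\infty$, translating the Gaussian variable and applying Jensen's inequality gives

$$\ln Z(h+r)\ge\ln Z(h)+L_h(r)-\tfrac12\|r\|^2,\tag{5}$$

where $L_h(r)=\partial_\epsilon\ln Z(h+\epsilon r)|_{\epsilon=0}$ is linear in $r$. Periodicity of the potential yields a much stronger bound for large smooth shifts. On the circle or on an interval, for any measurable $h$ and absolutely continuous $\xi$,

$$|\ln Z(h+\xi)-\ln Z(h)|\le c\Lambda\Big(1+\int|\dot\xi|\,dt\Big).\tag{6}$$

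To prove it, subtract a random staircase from $\xi$:
$$r=\xi-2\pi\lfloor\xi/2\pi+U\rfloor,\qquad U\text{ uniform on }[0,1].$$
Then $|r|\le2\pi$, the average of $r(t)$ over $U$ vanishes, and $Z(h+\xi)=Z(h+r)$. Counting level crossings shows that the total variation of $r$ has average at most $2\int|\dot\xi|$. On an interval, extend $r$ to an odd function on a circle of twice the length. In either case the total variation $T$ over one period has average at most $4\int|\dot\xi|+8\pi$.

Let $\tilde r(t)$ be the mean of $r$ over $[t-\frac12,t+\frac12]$. On an interval it vanishes at both ends. From $\int|r(t+y)-r(t)|\,dt\le T|y|$ we obtain

$$\int|r-\tilde r|\le T,\qquad\int\dot{\tilde r}^{\,2}\le4\pi T,\qquad\int|\tilde r(t+y)-\tilde r(t)|^2dt\le c\min(Ty^2,\,T|y|,\,\tau).$$

Since $2\pi|\omega|=\int dy\,|e^{i\omega y}-1|^2/y^2$, it follows that $\|\tilde r\|^2\le c\Lambda(1+T)$. Replacing $r$ by $\tilde r$ changes $\ln Z$ by at most $V_0T$. Thus (5) gives

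$$\ln Z(h+\xi)\ge\ln Z(h)+L_h(\tilde r)-c\Lambda(1+T).$$

On averaging over $U$, the unknown linear term drops out. Exchanging $h$ and $h+\xi$ gives the opposite inequality and proves (6).

Now let $\xi$ be a centred Gaussian process, plus an arbitrary random constant, and set $b=\int(\mathbb E\dot\xi^2)^{1/2}dt$. Jensen's inequality with the weight $(\mathbb E\dot\xi^2)^{1/2}dt/b$ gives $\mathbb E\exp(\beta\int|\dot\xi|)\le2e^{\beta^2b^2/2}$. Therefore

$$|\ln\mathbb E\,Z(h+\xi)-\ln Z(h)|\le c\Lambda^2(1+b^2).\tag{7}$$

The same holds for the product of the partition functions of two intervals.

**Cutting the time axis.** The covariance is a superposition of Markov covariances:

$$Q^{-1}=4g\int_0^\infty\frac{d\mu}{1+\mu^2}\,G_\mu,\qquad G_\mu=(\mu^2-\partial_t^2)^{-1}.$$

An additional Dirichlet condition at $t_0$ subtracts $G_\mu(t_0,t_0)u_\mu(t)u_\mu(t')$ from $G_\mu$, where $u_\mu=G_\mu(\cdot,t_0)/G_\mu(t_0,t_0)$. The uncut field is therefore the cut field plus an independent Gaussian process $\xi$. On the circle this holds modulo a constant.

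Let $y$ be the distance from $t_0$. When an interval is cut, on a resulting piece of length $\ell$ we have
$$u_\mu=\frac{\sinh\mu(\ell-y)}{\sinh\mu\ell},\qquad G_\mu(t_0,t_0)\le\frac{\tanh\mu\ell}{\mu}.$$
When the circle is cut,
$$u_\mu=\frac{\cosh\mu(\tau/2-y)}{\cosh(\mu\tau/2)},\qquad G_\mu(t_0,t_0)=\frac{\coth(\mu\tau/2)}{2\mu}.$$
In both cases $G_\mu(t_0,t_0)\dot u_\mu^2\le4(\mu+1/y)e^{-2\mu y}$. Integration over $\mu$ gives $\mathbb E\dot\xi^2\le c\min(y^{-1},y^{-2})$, so $b\le c\Lambda$. By (7), for adjacent intervals $I,I'$ and every $h$,

$$|\ln Z_{I\cup I'}-\ln Z_I-\ln Z_{I'}|\le c\Lambda^4,\qquad|\ln Z-\ln Z_{[0,\tau]}|\le c\Lambda^4.\tag{8}$$

**The local energy.** Let $F(\ell)=\ln Z_{[0,\ell]}(vt)$. By (8), and by (6) for constant shifts,
$$|F(\ell+\ell')-F(\ell)-F(\ell')|\le c\ln^4(3+\ell+\ell').$$
Hence $2^{-j}F(2^j\ell)$ converges to a limit within $c\ln^4(3+\ell)$ of $F(\ell)$. The limit is additive in $\ell$ and bounded in modulus by $V_0\ell$, so it is linear. Calling it $-\ell f(v)$, we have

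$$\big|\ln Z_I(vt+\text{const})+|I|\,f(v)\big|\le c\Lambda^4.\tag{9}$$

The function $f$ is even. The excess energy $\sigma(v)=f(v)-f(0)$ is non-negative because $Z(h)\le Z(0)$. Combining (6) and (9) gives

$$\tau\,|f(v)-f(v')|\le c\Lambda\tau|v-v'|+c\Lambda^4.\tag{10}$$

For a smooth loop $h$, cut the circle into $M$ equal arcs. On each arc, use (6) to replace $h$ by its tangent at a point $t'$, apply (9), and average over $t'$ in the arc. The total error is at most $cM\Lambda^4+c\Lambda(\tau/M)\int|\ddot h|$. Choosing $M$ to be the integer part of $(1+\tau\int|\ddot h|)^{1/2}$ gives

$$\Big|\ln Z(h)+\int_0^\tau f(\dot h)\,dt\Big|\le c\Lambda^4\Big(1+\tau\int_0^\tau|\ddot h|\,dt\Big)^{1/2}.\tag{11}$$

This holds on both sides of the localization transition and needs no gap in the spectrum.

**The overdamped limit.** For the rest of this section let $\alpha>2$, that is, $g<\frac12$. We send $\Omega\to\infty$ at fixed pinning frequency

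$$\omega_p=\left[\frac{\pi V_0}{\Gamma(g)\,(e^{\gamma}\Omega)^g}\right]^{1/(1-g)},\tag{12}$$

where $\gamma$ is Euler's constant and $\Gamma(\cdot)$ is Euler's function. Thus $V_0\propto\Omega^g$.

Let $C$ be the covariance of $\phi-\phi_0$, let $D=\Omega\,\partial_\Omega C$, and put $n^*=\Omega\tau/2\pi$. The Fourier coefficients of $D$ are $g/[n^*(1+|n|/n^*)^2]$ for $n\ne0$. Gaussian integration by parts gives

$$\frac{d\ln Z}{d\ln\Omega}=\Big(g-\frac{D(0)}2\Big)V_0\int\langle\cos\chi\rangle+\frac{V_0^2}{2}\iint D(t-t')\langle\sin\chi(t)\sin\chi(t')\rangle,$$

where $\chi=\phi+h$ and the brackets denote the average with the weight in (4). We have $D(0)=2g+O(1/n^*)$, and the integral operator $D$ has norm at most $c/\Omega$. The derivative is therefore bounded by $c(V_0+\tau V_0^2)/\Omega$, which is integrable in $\ln\Omega$ for $g<\frac12$. So a limit $Z^\infty$ exists. Dividing by $\tau$ and using (8) and (9) gives a limit $f^\infty$ as well, with

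$$|\ln Z-\ln Z^\infty|\le c\,\frac{\Lambda V_0+\tau V_0^2}{\Omega},\qquad|f-f^\infty|\le c\,\frac{V_0^2}{\Omega}.\tag{13}$$

The extra factor $\Lambda$ is included for use in Section 3.

**Constant velocity.** Take $h=vt$ with $p=v\tau/2\pi$ a non-negative integer. As $\Omega\to\infty$, we have $C(t)\to-2g\ln|2\sin(\pi t/\tau)|$ for $t\neq0$, and $C(0)=2g(\ln n^*+\gamma)+o(1)$. The Coulomb gas expansion becomes

$$Z^\infty(vt)=\sum_{N\ge0}\frac{\zeta^{2N}}{N!^2}\int\frac{|\Delta(z)\Delta(z')|^{2g}}{\prod_{i,j}|1-z_i\bar z'_j|^{2g}}\prod_j(z_j\bar z_j')^p,\qquad\zeta=\Gamma(g)\Big(\frac{\omega_p\tau}{2\pi}\Big)^{1-g}.$$

The $2N$ variables are averaged over the unit circle, and $\Delta$ is the Vandermonde determinant.

The limit may be taken term by term. A Coulomb weight raised to a power $\theta>1$ is the weight at coupling $\theta g$. Choosing $\theta g<\frac12$, Eq. (13) at that coupling gives uniform integrability. Equation (13) at $h=0$ with $V_0$ doubled dominates the sum over $N$.

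These integrals were evaluated in [6]. One expands both factors of the denominator in Jack polynomials by the Cauchy identity [11], and notes that $\prod_jz_j^p$ adds $p$ to each part of a partition. Orthogonality then gives

$$Z^\infty(vt)=\sum_{N\ge0}\sum_{\{y_j\}}\prod_{j=1}^Nw(y_j),\qquad w(y)=\Big(\frac{\omega_p\tau}{2\pi}\Big)^{2-2g}\frac{\Gamma(y+g)\,\Gamma(y+p+g)}{\Gamma(y+1)\,\Gamma(y+p+1)},\tag{14}$$

where $y_1\in\{0,1,2,\dots\}$ and $y_{j+1}-y_j\in\{g,g+1,g+2,\dots\}$.

We need the limit $\tau\to\infty$. Equation (14) sums over walks from $0$ with steps of length $1$ and weight $1$, and steps of length $g$ and weight $w(y)$. Thus
$$Z^\infty=\lim_{n\to\infty}(\mathcal T^n1)(0),\qquad(\mathcal TH)(y)=H(y+1)+w(y)H(y+g).$$
Let $P(w)>0$ solve the equation of exclusion statistics [12],

$$e^{-P}+w\,e^{-gP}=1.\tag{15}$$

It is increasing in $w$ and satisfies $P(w)\le\alpha\ln(1+w)$. Put $H(y)=\exp\int_y^\infty P(w(y'))\,dy'$, with $w(y')=w(0)$ for $y'<0$.

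Since $w$ decreases in $y$, Eq. (15) implies $\mathcal TH\ge H$ and $\mathcal TH(\cdot-1)\le H(\cdot-1)$ on $y\ge0$. Iterating, and using $H\ge1$ and $H(\infty)=1$, we get
$$H(0)\le Z^\infty\le H(0)\,e^{P(w(0))}.$$
The last exponent is $O(\ln\tau)$.

Now set $y=\omega\tau/2\pi$. Then $w\to[\omega_p^2/\omega(\omega+v)]^{1-g}$. The inequality $\Gamma(y+g)/\Gamma(y+1)\le y^{g-1}$ justifies dominated convergence, so $f^\infty(v)=-\int_0^\infty P\,d\omega/2\pi$. Solving (15) for $\omega$ and integrating over $P$ instead gives

$$\sigma^\infty(v)=\frac1{2\pi}\int_0^\infty dP\left[\nu+\frac{|v|}2-\sqrt{\nu^2+\frac{v^2}4}\right],\qquad\nu(P)=\omega_p\big[e^{gP}(1-e^{-P})\big]^{-1/(2-2g)},\tag{16}$$

$$f^\infty(0)=-\frac1{2\pi}\int_0^\infty\nu\,dP=-\frac{\omega_p}{2\pi^{3/2}}\,\Gamma\Big(\frac1{2\alpha-2}\Big)\Gamma\Big(\frac{\alpha-2}{2\alpha-2}\Big).\tag{17}$$

Equation (17) agrees with the Bethe ansatz energy in [6].

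For small $v>0$, differentiate (16):
$$2\pi\,\frac{d\sigma^\infty}{dv}=\frac12\int_0^\infty dP\,\Big[1-\frac{v}{\sqrt{v^2+4\nu^2}}\Big].$$
The integrand is Lipschitz in $1/\nu$ with constant $v/2$. Replacing $\nu$ by $\nu_0=\omega_pe^{-P/(2\alpha-2)}$ therefore costs at most $\frac v4\int(\nu_0^{-1}-\nu^{-1})\,dP=O(v/\omega_p)$. With $\nu_0$ the right side equals $(\alpha-1)\ln\frac12\big(1+\sqrt{1+4\omega_p^2/v^2}\big)$. Hence

$$\sigma^\infty(v)=\frac{\alpha-1}{2\pi}\,|v|\ln\frac{e\,\omega_p}{|v|}+O\Big(\frac{v^2}{\omega_p}\Big).\tag{18}$$

## 3. Non-perturbative treatment of vortex-antivortex pair creation with periodic pinning

We start from the effective one-dimensional model of [3]:

$$\Gamma\propto\mathrm{Im}\int\frac{d\tau}{\tau}e^{-\mathcal E_0^2\tau}\int\mathcal Dq\,\exp\Big\{-\tau\sum_{n\ne0}\Big(\frac{m\omega_n^2}2+\frac{\eta|\omega_n|}2-E^2\Big)|q_n|^2-\int_0^\tau V(q)\,dt\Big\},$$

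with $E=2\pi J$. As there, $\eta$ and $\mathcal E_0$ include the renormalizations that do not involve the pinning. Define

$$\tau_*=\frac{\eta}{4\pi J^2},\qquad s=\frac{\tau}{\tau_*}.$$

The current then changes each $a_n$ into $a_n-\alpha s$.

The first harmonic is the one that becomes unstable. We isolate it by the identity

$$e^{-(a_1-\alpha s)|\phi_1|^2}=\frac{a_1^2}{\pi\alpha s}\int d^2z\,\exp\Big\{-\Big(\frac{a_1^2}{\alpha s}-a_1\Big)|z|^2-a_1|\phi_1-z|^2\Big\}.$$

Put $x=2|z|$. Up to Gaussian normalizations independent of $V_0$, which belong to the prefactor, the weight of $(x,\tau)$ is $e^{-\mathcal A}$ with

$$\mathcal A(x,\tau)=(\mathcal E_0^2+V_0)\tau+\frac{x^2}4\Big(\frac{a_1^2}{\alpha s}-a_1\Big)-\ln Z_s(x\cos\omega_1t).\tag{19}$$

Here $Z_s$ is (4) with $a_n$ replaced by $a_n-\alpha s$ for all $n\ge2$.

The proper time is a stable direction, and the loop size is the negative mode that produces the imaginary part. Let $\mathcal E_R^2=\mathcal E_0^2+V_0+f(0)$, assumed positive, and define

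$$x_*=\frac{\sqrt2\,\mathcal E_R}{d\,J},\qquad v_*=\frac{2\pi x_*}{\tau_*}=\frac{8\sqrt2\,\pi^2\mathcal E_RJ}{\eta d},\qquad S_0=\mathcal E_R^2\tau_*=\frac{\alpha x_*^2}4.\tag{20}$$

The tunnelling exponent is $S=\max_x\min_\tau\mathcal A$, taken over the neighbourhood of the saddle in which $s$ and $X=x/x_*$ lie in $[\frac12,\frac32]$. For $V_0=m=0$ this gives exactly the exponent of $\Gamma_0$. We assume $x_*\ge1$, and now allow $c$ to depend also on an upper bound for $\mathcal E_R^2/\Omega$.

**The higher harmonics.** We show that for $h=x\cos\omega_1t$,

$$|\ln Z_s(h)-\ln Z(h)|\le c\Lambda^2\beta,\qquad\beta=\sqrt{1+x}.\tag{21}$$

We have $Z_s(h)=\mathbb E\,Z(h+\xi)$, where $\xi$ is Gaussian with modes $|n|\ge2$ and

$$\delta_n\equiv a_n\mathbb E|\xi_n|^2=\frac{\alpha s}{a_n-\alpha s}\le\frac{6\alpha}{a_n}\le\frac6n,\qquad\sum_{n\ge2}\delta_n\le c\Lambda.$$

Averaging (5) gives the lower bound $\ln Z_s(h)\ge\ln Z(h)-\sum\delta_n$.

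For the upper bound, split $\xi$ into the modes $|n|\le12\beta$ and a remainder $\xi^>$. The low modes have $b^2\le c\beta$, so by (7) they contribute at most $c\Lambda^2\beta$, whatever the value of $\xi^>$.

To treat $\xi^>$, set $\psi(h)=\ln Z(0)-\ln Z(h)\ge0$. By (5), for every real $\epsilon$,
$$0\le\psi(h)-\epsilon L_h(r)+\tfrac12\epsilon^2\|r\|^2.$$
Thus $L_h(r)^2\le2\psi(h)\|r\|^2$ at every $h$. Integrating along a segment gives $|\sqrt{\psi(h+r)}-\sqrt{\psi(h)}|\le\|r\|/\sqrt2$, and therefore

$$\psi(h)-\psi(h+r)\le\sqrt{2\psi(h)}\,\|r\|\le\frac{\psi(h)}\beta+\frac\beta2\|r\|^2.$$

For our loop, (6) gives $\psi(h)\le c\Lambda\beta^2$. Since $\beta\delta_n\le\frac12$ for $n>12\beta$,
$$\mathbb E\,e^{\beta\|\xi^>\|^2/2}=\prod_{n>12\beta}(1-\beta\delta_n)^{-1}\le e^{c\beta\Lambda}.$$
This proves (21).

**The saddle point.** Introduce the loop average

$$\bar\sigma(v)=\frac2\pi\int_0^{\pi/2}\sigma(v\sin\theta)\,d\theta.$$

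Our loop has $\tau\int|\ddot h|=8\pi x$. Replacing $a_1$ by $\alpha$ in (19) costs $O(x^2/\Omega\tau)=O(1)$. Equations (11) and (21) then give, uniformly in $X$ and $s$,

$$\mathcal A=S_0\Big[s+X^2\Big(\frac1s-1\Big)\Big]+\Sigma(X,s)+O(x_*^{1/2}\Lambda^4),\qquad\Sigma=s\,\tau_*\,\bar\sigma\Big(\frac{v_*X}s\Big).\tag{22}$$

By (10) and $\sigma(0)=0$,

$$|\Sigma(X,s)-\Sigma(1,1)|\le c\Lambda x_*\big(|X-1|+|s-1|\big)+c\Lambda^4.\tag{23}$$

To bound $S$ from below, take $X=1$. The square bracket in (22) is then $1+(s-1)^2/s$. To bound $S$ from above, take $s=X$, for which the bracket is $1-(X-1)^2$. In either case, completing the square against (23) costs $O(\Lambda^2x_*^2/S_0)=O(\Lambda^2)$. We have proved that for every friction, pinning strength and mass $m>0$,

$$\boxed{\;S=\frac{\eta\,\mathcal E_R^2}{4\pi J^2}+\tau_*\,\bar\sigma(v_*)+O\big(x_*^{1/2}\ln^4(3+\Omega\tau_*)\big).\;}\tag{24}$$

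**The overdamped vortex.** Let $\alpha>2$, and take $m\to0$ at fixed $\omega_p$ and $\mathcal E_0^2+V_0$. The first bound in (13) also holds for $Z_s$. Indeed, the Fourier coefficients of $D$ are multiplied by $(1+\delta_n)^2\le16$, so its norm is still $O(1/\Omega)$, and $D(0)$ changes by $O(\Lambda/n^*)$.

Compare the limit with the finite cutoff $\Omega_1$ defined by

$$\Omega_1\tau_*=(3+x_*+\omega_p\tau_*)^{2/(1-2g)}.$$

At this cutoff $V_0/\Omega_1$, $\mathcal E_R^2/\Omega_1$ and $\tau_*V_0^2/\Omega_1$ are bounded by constants depending only on $\alpha$. By (13), removing the cutoff changes $\mathcal A$ by $O(\Lambda)$ and $\tau f$ by $O(1)$, with $\Lambda$ evaluated at $\Omega_1$. So (22) and (23) hold in the limit, and the saddle-point argument applies unchanged. Inserting (16), we obtain

$$\boxed{\;S=\frac{\eta\,\mathcal E_R^2}{4\pi J^2}+\frac{\tau_*}{\pi^2}\int_0^{\pi/2}\!d\theta\int_0^\infty\!dP\left[\nu+\frac{v_*\sin\theta}2-\sqrt{\nu^2+\frac{v_*^2\sin^2\theta}4}\,\right]+R,\;}\tag{25}$$

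where $|R|\le c\,x_*^{1/2}\ln^4(3+x_*+\omega_p\tau_*)$ and $c$ depends on $\alpha$ alone. At fixed $v_*/\omega_p$ the second term is proportional to $x_*$. Equation (25) thus describes large loops through the whole crossover from weak to strong pinning.

At weak current $v_*\ll\omega_p$. Using (18) and $\int_0^{\pi/2}\sin\theta\ln\sin\theta\,d\theta=\ln2-1$, the second term becomes
$$\frac{2(\alpha-1)x_*}{\pi}\ln\frac{e^2\omega_p}{2v_*}+O(1).$$
This is Eq. (2), with

$$\mathcal E_R^2=\mathcal E_0^2+V_0-\frac{\omega_p}{2\pi^{3/2}}\,\Gamma\Big(\frac1{2\alpha-2}\Big)\Gamma\Big(\frac{\alpha-2}{2\alpha-2}\Big),\qquad J_p=\frac{e^2\,\eta\,d\,\omega_p}{16\sqrt2\,\pi^2\,\mathcal E_R}.\tag{26}$$

The new term has a simple interpretation. The vortex crosses $2x_*/\pi$ lattice spacings on its way round the loop, and each crossing costs $(\alpha-1)\ln(J_p/J)$. The part proportional to $\alpha$ is the dissipative action of a hop, and the remainder is the entropy of its position in time. The coefficient of $J^{-1}\ln(1/J)$ depends on the pinning strength only through $\mathcal E_R$.

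We can now compare with Eq. (1). One period of its oscillation changes $x_*$ by a bounded amount. By (10) and (24), $S-S_0$ varies over such a range by at most $O(J^{-1/2}\ln^4(1/J))$, in either phase. This excludes the predicted amplitude $J^{-3/2}$. The Bessel function in (1) comes from averaging the potential along a rigid harmonic loop, whereas the higher harmonics can turn that loop into a staircase at only logarithmic cost per step. Smaller oscillations may survive inside the error term, and we have not determined them.

Finally, the integral (16) converges throughout the confined phase $\alpha>1$. The analytic continuation in $g$ used in [6] suggests that (25) extends to $1<\alpha\le2$, with a further subtraction in $\mathcal E_R^2$. The logarithmic term would then vanish linearly at the localization transition. We have not proved this extension: for $\alpha\le2$ our result is (24), without a closed form for $\sigma$.

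## References

1. P. Ao, J. Low Temp. Phys. **89**, 543 (1992); P. Ao and D. J. Thouless, Phys. Rev. Lett. **72**, 132 (1994); M. J. Stephen, Phys. Rev. Lett. **72**, 1534 (1994).
2. R. Iengo and G. Jug, cond-mat/9506062.
3. R. Iengo and G. Jug, cond-mat/9609130 and cond-mat/9607151; see also cond-mat/9611112 and hep-th/9702021.
4. A. O. Caldeira and A. J. Leggett, Ann. Phys. **149**, 374 (1983).
5. A. Schmid, Phys. Rev. Lett. **51**, 1506 (1983); M. P. A. Fisher and W. Zwerger, Phys. Rev. B **32**, 6190 (1985); for recent work, N. Paris, O. Bouverot-Dupuis and C. Mora, arXiv:2611.14637.
6. P. Fendley, F. Lesage and H. Saleur, hep-th/9409176 and cond-mat/9510055.
7. P. Fendley and H. Saleur, Phys. Rev. Lett. **81**, 2518 (1998); V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, Nucl. Phys. B **549**, 529 (1999); H. Saleur and U. Weiss, Phys. Rev. B **63**, 201302 (2001).
8. C.-E. Pfister, Commun. Math. Phys. **79**, 181 (1981).
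9. F. Guerra, L. Rosen and B. Simon, Ann. Math. **101**, 111 (1975).
10. J. S. Langer, Ann. Phys. **41**, 108 (1967); I. K. Affleck, O. Alvarez and N. S. Manton, Nucl. Phys. B **197**, 509 (1982).
11. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995), Section VI.10.
12. Y.-S. Wu, Phys. Rev. Lett. **73**, 922 (1994).
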